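\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\MM}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hs}{H^s_{\mathrm s}}
\newcommand{\hh}{\mathrm h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Global Solutions of Three-dimensional Inviscid MHD Fluids with Velocity Damping in a Slab:\\ Sharp Regularity, Large Data and Arbitrary Field Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

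\begin{document}
\maketitle

\begin{abstract}
Jiang--Jiang--Zhao constructed global solutions of the three-dimensional incompressible, inviscid, non-resistive MHD equations with velocity damping in a horizontally periodic slab. Their impressed field is horizontal, and their initial field is a volume-preserving deformation of it. Their data are small in $H^3$ and have one more derivative along the field. We prove global existence and exponential decay in $H^s$ for every $s>2$, without the additional derivative. The decay estimate is false for $s=2$. The data may be arbitrarily large if the impressed field is strong enough. We then determine when the restriction on the initial field can be removed. Every horizontal impressed field is unstable under general smooth perturbations. Every non-horizontal one is stable in $H^3$ between perfectly conducting walls, and the fluid relaxes exponentially to a magnetostatic equilibrium with the field-line topology of the initial field.
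\end{abstract}

\section{Introduction}

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T^2\times(0,1)$. We study the global solvability of the following problem for an incompressible, inviscid, non-resistive magnetohydrodynamic (MHD) fluid with velocity damping:
\begin{equation}\label{mhd}
\begin{cases}
v_t+v\cdot\nabla v+\nabla p+av=M\cdot\nabla M+f,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0,\\
(v,M)|_{t=0}=(v^0,M^0),\\
v_3=0,\quad M_3v=0\quad\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $v$ is the velocity, $M$ the magnetic field in units of Alfv\'en speed, $p$ the total pressure and $a>0$ the damping coefficient. The force $f$ is zero unless we say otherwise. The boundary conditions describe impermeable, perfectly conducting walls. They reduce to the slip condition where $M_3=0$, and to the line-tied condition $v=0$ where $M_3\ne0$. We consider perturbations of a rest state $(0,\bar M)$, where the impressed field $\bar M$ is constant, and we write $b=M-\bar M$.

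In two dimensions, small global solutions were found by Wu--Wu--Xu \cite{WWX} in the plane and by Du--Yang--Zhou \cite{DYZ} in a strip. Problem \eqref{mhd} with a horizontal $\bar M$ was solved by Jiang--Jiang--Zhao \cite{JJZ}, whose theorem is recalled below. They left the non-horizontal case open \cite[Remark 1.1]{JJZ}. See \cite{FGZ,QWXZ} for more recent work on damped MHD equations.

For large data and strong fields, Jiang--Jiang treated $\mathbb T^2$ under parity conditions \cite{JJ2}. They also treated viscous fluids on $\mathbb T^3$ with a Diophantine field, and indicated an extension to damped fluids \cite{JJ3}; see also \cite{Zhao}. Under those assumptions a strong field keeps the deformation of the fluid small. This fails in our setting, which contains all two-dimensional damped Euler flows across the field.

For rough data, H.~Zhang \cite{Zh} found a null structure in the Lagrangian form of ideal MHD. She and Giardi \cite{Gi} used it to construct local solutions in $H^s(\mathbb R^n)$, $s>(n+1)/2$, when the initial field is constant. For fields crossing the boundary, Tan--Wang \cite{TW} obtained global solutions for viscous fluids, and Yanagisawa \cite{Ya} local solutions for compressible ideal fluids. We know of no earlier global result for \eqref{mhd} with $\bar M_3\neq0$.

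\subsection{Reformulation in Lagrangian coordinates}

Let $\bar M=\beta e_1$ with $\beta>0$. As in \cite{JJZ}, suppose that
\begin{equation}\label{frozen}
M^0\circ\zeta^0=\beta\partial_1\zeta^0
\end{equation}
for a volume-preserving diffeomorphism $\zeta^0=\id+\eta^0$ of $\overline\Omega$ with $\eta_3^0|_{\partial\Omega}=0$. Let $\zeta=\id+\eta$ solve $\zeta_t=v\circ\zeta$ with $\zeta(0)=\zeta^0$. Put $(u,q)=(v,p)\circ\zeta$ and $\A=(\nabla\zeta)^{-\mathrm T}$. The operators $\nabla_\A$, $\dv_\A$ and $\curl_\A$ are obtained by replacing $\partial_i$ with $\A_{ik}\partial_k$. Then $M\circ\zeta=\beta\partial_1\zeta$ at all times, and \eqref{mhd} becomes
\begin{equation}\label{lag}
\begin{cases}
\eta_t=u,\\
u_t+\nabla_\A q+au=\beta^2\partial_1^2\eta,\\
\dv_\A u=0,\\
(\eta,u)|_{t=0}=(\eta^0,u^0),\quad (\eta_3,u_3)|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
The main theorem of \cite{JJZ} gives a global, exponentially decaying solution of \eqref{lag} if
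\begin{equation}\label{old}
e^{c\sqrt{I_H^0}}\,\|(u^0,\eta^0,\partial_1\eta^0)\|_{H^3}^2\quad\text{is sufficiently small}.
\end{equation}
Here $I_H^0$ measures $(u^0,\partial_1\eta^0)$ and $\partial_1(u^0,\partial_1\eta^0)$ in $H^3$.

\subsection{Main results}

We use the following notation.

(1) Spaces. We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\Omega)$ and $(\cdot,\cdot)_0$ for the inner product of $L^2$. The subscript $\hh$ refers to the first two components or variables. We set
\[
\Hs=\{g\in H^s: g_3|_{\partial\Omega}=0\},\quad \Z=\{\eta\in\Hs:\partial_1\eta\in H^s\},\quad \|\eta\|_\Z=\|\eta\|_s+\|\partial_1\eta\|_s .
\]
The Leray projection $\mathbb P$ maps $L^2$ onto $\mathcal H=\{g\in L^2:\dv g=0,\ g_3|_{\partial\Omega}=0\}$.

(2) Space-time derivatives. Let $\partial_0=\partial_t$. A multiindex $\gamma=(\gamma_0,\dots,\gamma_3)$ is \emph{tangential} if $\gamma_3=0$. At a fixed time,
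\[
|g|_k^2=\sum_{|\gamma|\le k}\|\partial^\gamma g\|_0^2,\qquad \langle g\rangle_k^2=\sum_{|\gamma|\le k,\ \gamma_3=0}\|\partial^\gamma g\|_0^2 .
\]

(3) Maps. We put $J_\eta=\det(I+\nabla\eta)$. The push-forward of a vector field $g$ by a diffeomorphism $X$ is $X_*g=(\nabla X\,g)\circ X^{-1}$.

(4) Solutions of \eqref{lag}. Data $(\eta^0,u^0)\in\Z\times\Hs$ are \emph{admissible} if $J_{\eta^0}=1$ and $\dv_{\A^0}u^0=0$. A \emph{solution} on $[0,T]$ is required to satisfy $(\eta,u)\in C([0,T];\Z\times\Hs)$, $J_\eta=1$ and $\nabla_\A q\in L^1(0,T;H^s)$. The pressure is determined up to a function of $t$.

\begin{thm}\label{thm1}
Let $s>2$, $R\ge1$, $\beta_*>0$ and $0<\kappa<a/2-\mathrm{Re}\sqrt{a^2/4-4\pi^2\beta_*^2}$. There are positive constants $\delta,\beta_0,C$, depending only on $s,a,R,\beta_*,\kappa$, with the following property. Let $\beta\ge\beta_*$, and let $(\eta^0,u^0)$ be admissible with
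\[
\|\eta^0\|_s\le R,\qquad E_0:=\|(u^0,\beta\partial_1\eta^0)\|_s\le R .
\]
If either $E_0\le\delta$ or $\beta\ge\beta_0$, then \eqref{lag} has a unique global solution, and
\begin{equation}\label{decay}
\|(u,\beta\partial_1\eta)(t)\|_s+\|\eta(t)-\eta^\infty\|_s+\|(v,b)(t)\|_s\le CE_0e^{-\kappa t}.
\end{equation}
Here $\eta^\infty$ is independent of $y_1$, and $(v,b)=(u,\beta\partial_1\eta)\circ\zeta^{-1}$.
\end{thm}

\begin{rem}
Already for $s=3$, the first alternative removes from \eqref{old} the additional derivative, the exponential factor and the smallness of $\eta^0$. If the additional derivative is present, it decays as well, whatever its size; see Proposition \ref{small}. The second alternative needs neither smallness of $E_0$ nor any symmetry. The upper bound on $\kappa$ is the decay rate of the linearized problem with $\beta=\beta_*$.
\end{rem}

\begin{rem}
The estimate \eqref{decay} is false for $s=2$, for every $\beta$. Indeed, let $\mathsf v$ be an Euler flow in the variables $(x_2,x_3)$. Then $v=e^{-at}\mathsf v((1-e^{-at})/a)$ and $M=\beta e_1$ solve \eqref{mhd}, and \eqref{frozen} holds with $\eta^0=0$. Following Bourgain--Li \cite{BL}, Elgindi--Jeong \cite[Theorem 1]{EJ} construct, for every $\varepsilon>0$, a smooth periodic Euler flow whose vorticity has $H^1$ norm less than $\varepsilon$ initially and greater than $1/\varepsilon$ at some time before $\varepsilon$. This vorticity is odd in both variables. After rescaling the period, the flow therefore satisfies the slip condition.
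\end{rem}

Assumption \eqref{frozen} forces all magnetic lines to close with the same period. One would like stability with no such assumption and for every $\bar M$. For horizontal fields this is false.

\begin{thm}\label{thm2}
Let $\bar M_3=0$, $k\in\mathbb N$ and $\varepsilon>0$. There is a global smooth solution of \eqref{mhd} with $v_3=M_3=0$, $v^0=0$ and $\|M^0-\bar M\|_{C^k}\le\varepsilon$ such that, for some $c>0$ and all large $t$,
\[
\|\curl M(t)\|_{L^\infty}\ge ct^{1/2},\qquad \|\curl M(t)\|_{0}\ge ct^{1/4}.
\]
\end{thm}

For all other fields it is true. If $\bar M_3\ne0$ and $b$ is small, the boundary condition is $v=0$. We call smooth divergence-free data \emph{compatible} if the initial values of $\partial_t^jv$, $j\ge0$, vanish on $\partial\Omega$. These values are computed from the equations after the pressure has been eliminated by $\mathbb P$. Compatibility is necessary for a smooth solution to exist, even locally in time.

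\begin{thm}\label{thm3}
Let $\bar M_3\ne0$. There are positive constants $\delta,\kappa,C$, depending only on $a$ and $\bar M$, with the following property. Let $f$ be smooth and vanish for $t\ge1$. Let $(v^0,M^0)$ be smooth and compatible, with
\[
\varepsilon:=\|(v^0,M^0-\bar M)\|_3+\sup_t|f(t)|_3\le\delta .
\]
Then \eqref{mhd} has a unique global smooth solution, and for $t\geq 0$ and $0\le r\le3$,
\begin{equation}\label{decay3}
\|(v,M-\bar M)(t)\|_3\le C\varepsilon,\qquad \|(v,M-M^\infty)(t)\|_r\le C\varepsilon e^{-\kappa(3-r)t}.
\end{equation}
The limit $M^\infty\in H^3$ is a magnetostatic equilibrium: $\dv M^\infty=0$ and $M^\infty\cdot\nabla M^\infty=\nabla p^\infty$. Moreover $M^\infty=X^\infty_*M^0$ for a volume-preserving $C^1$ diffeomorphism $X^\infty$ which fixes $\partial\Omega$ pointwise.
\end{thm}

Thus \emph{the rest state $(0,\bar M)$ is stable in $C^1$ under all small smooth compatible perturbations if and only if $\bar M_3\ne0$}. The force is included in Theorem \ref{thm3} for the sake of the next statement. It answers Parker's question on the existence of equilibria with prescribed topology \cite{Pa} for nearly uniform fields, in the periodic slab and with the gas pressure retained.

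\begin{cor}
Let $\bar M_3\neq0$. Every smooth divergence-free $M^0$ with $\|M^0-\bar M\|_4$ sufficiently small is carried onto a magnetostatic equilibrium in $H^3$ by a volume-preserving $C^1$ diffeomorphism which fixes $\partial\Omega$ pointwise.
\end{cor}
\begin{proof}
Take $v^0=0$ and $f=-\chi(t)M^0\cdot\nabla M^0$, where $\chi$ is smooth, equals $1$ near $t=0$ and vanishes for $t\ge1$. Then $(0,M^0)$ is a stationary solution near $t=0$. Hence the data are compatible, and Theorem \ref{thm3} applies.
\end{proof}

\begin{rem}
The state reached at $t=1$ in this proof is compatible for the unforced problem. So the topology of every such $M^0$ occurs among the unforced data of Theorem \ref{thm3}.
\end{rem}

\begin{rem}
If $\bar M_3\ne0$, the slip condition alone does not determine the solution. Let $w_t+aw=\bar M_3\partial_3h$ and $h_t=\bar M_3\partial_3w$ for $0<x_3<1$. Take zero initial data and any smooth boundary values of $w$ which vanish near $t=0$. Then $v=we_1$ and $M=\bar M+he_1$ solve the equations with $v_3=0$, and they start from the rest state. This example and Theorem \ref{thm3} answer the question in \cite[Remark 1.1]{JJZ}.
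\end{rem}

\begin{rem}
Theorem \ref{thm2} rules out uniform bounds, but not global existence. We do not know whether all small smooth data give global solutions when $\bar M_3=0$. That question contains the two-dimensional problem without an impressed field.
\end{rem}

We now outline the proofs. For Theorem \ref{thm1} we use the structure found in \cite{Zh,Gi}: the pressure force is one derivative smoother than its source, and the source is a product of two Alfv\'en waves travelling in opposite directions. We prove the corresponding estimates in the slab and for large deformations. This makes \eqref{lag} semilinear, and small data are handled by one contraction on $[0,\infty)$. For strong fields we average, in the spirit of \cite{Sc}. Up to an error $O(\beta^{-2})$, the evolution over one Alfv\'en period is an explicit Euler step for an ordinary differential equation in $H^s$. That equation consists of a damped planar Euler flow and linear equations, so its solution eventually becomes small.

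In Theorem \ref{thm3} the perturbation $b$ need not decay. We recover a damping term for it by testing the momentum equation with tangential derivatives of $X_*e_i-e_i$, $i=1,2$, where $X$ is the flow of $v$. These fields are divergence-free and vanish on the walls, so the pressure drops out. Their derivatives along $M$ reproduce $\partial_ib$, up to quadratic terms and a term controlled by the initial field.

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. Section \ref{s5} contains the local theory for the line-tied problem. The classical results we use are stated in Appendix \ref{app}.

\section{Proof of Theorem \ref{thm1}}\label{s2}

In this section $\sigma=s-1>1$ and $D=\mathbb T\times(0,1)$. Constants are independent of $\beta\ge\beta_*$. We write
\[
S_hg(y)=g(y+he_1),\qquad \overline g=\int_0^1S_hg\dd h,\qquad \|g\|_\MM=\|g\|_\sigma+\|\partial_1g\|_\sigma ,
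\]
and $\MM$ is the space defined by the last norm. For a time interval $I$, let
\[
\|w\|_{\pm,I}=\sup_I\|w\|_s+\|(\partial_t\mp\beta\partial_1)w\|_{L^1(I;H^s)} .
\]

\subsection{Preliminary estimates}

The second part of the next lemma is a periodic counterpart of the null-form estimates in \cite{Zh,Gi}.

\begin{lem}\label{prod}
(1) We have $\MM\subset C(\overline\Omega)$ and $\|fg\|_r\le C\|f\|_\MM\|g\|_r$ for $0\le r\le\sigma$. In particular, $\MM$ is an algebra.

(2) For every bounded interval $I$,
\begin{equation}\label{null}
\|\nabla w^+\otimes\nabla w^-\|_{L^1(I;H^\sigma)}\le C|I|^{1/2}(|I|+\beta^{-1})^{1/2}\|w^+\|_{+,I}\|w^-\|_{-,I}.
\end{equation}
\end{lem}
\begin{proof}
Write $f=\sum_kf_k(y_2,y_3)e^{2\pi iky_1}$ and $\|\varphi\|_{(k)}^2=\|\varphi\|_{H^\sigma(D)}^2+|k|^{2\sigma}\|\varphi\|_{L^2(D)}^2$. Then $\|f\|_\sigma^2$ is equivalent to $\sum_k\|f_k\|_{(k)}^2$. Since $H^\sigma(D)$ is an algebra embedded in $C(\overline D)$,
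\[
\|f_kg_l\|_{(k+l)}\le C\|f_k\|_{(k)}\|g_l\|_{(l)} .
\]
By Cauchy--Schwarz, $\sum_k\|f_k\|_{(k)}\le C\|f\|_\MM$. This gives the embedding, and hence the case $r=0$. Young's convolution inequality gives the case $r=\sigma$. The other cases follow by interpolation.

For fixed $k+l$ the integers $k-l$ are distinct. Parseval's identity in $h$ therefore yields
\[
\int_0^1\|S_hf\,S_{-h}g\|_\sigma^2\dd h\le C\sum_{k,l}\|f_kg_l\|_{(k+l)}^2\le C\|f\|_\sigma^2\|g\|_\sigma^2 .
\]
Put $h=\beta t$, cover $I$ by at most $\beta|I|+1$ periods, and use Cauchy--Schwarz in $t$. This proves \eqref{null} for free waves $w^\pm=S_{\pm\beta t}g^\pm$. In general,
\[
w^\pm(t)=S_{\pm\beta t}\Big(g_0^\pm+\int_I1_{r<t}\,g^\pm(r)\dd r\Big),\qquad \|g_0^\pm\|_s+\int_I\|g^\pm\|_s\dd r\le\|w^\pm\|_{\pm,I},
\]
and \eqref{null} follows from Minkowski's inequality.
\end{proof}

Fix $c_0>0$ so small that $\|J-1\|_\MM\le c_0$ implies $J\ge1/2$ and, by a Neumann series, $\|1/J\|_\MM\le C$. Set
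\[
\OO_K=\{\eta\in\Z:\ \|\eta\|_\Z\le K,\ \|J_\eta-1\|_\MM\le c_0\}.
\]
By Lemma \ref{prod}, the maps $\eta\mapsto J_\eta$ and $\eta\mapsto\A=\A(\eta)$ are bounded and Lipschitz from $\OO_K$ to $\MM$. The first is polynomial, and so is Lipschitz on every bounded subset of $\Z$.

For $\eta\in\OO_K$, the map $\zeta=\id+\eta$ is a $C^1$ diffeomorphism of $\overline\Omega$. Indeed, $\zeta_3$ has no critical point and equals $y_3$ on $\partial\Omega$, so $0<\zeta_3<1$ in $\Omega$. Thus $\zeta$ is a local diffeomorphism of the compact manifold $\overline\Omega$, hence a covering. It has one sheet because it is homotopic to the identity.

For a scalar $f\in H^\sigma$ we define
\[
\mathcal G_\eta f=(\nabla p)\circ\zeta,\qquad\text{where}\quad \Delta p=f\circ\zeta^{-1}-\int fJ_\eta\dd y,\quad \partial_3p|_{\partial\Omega}=0 .
\]

\begin{lem}\label{press}
Let $\eta,\tilde\eta\in\OO_K$. For $0\le r\le s$, composition with $\zeta$ is an isomorphism of $H^r$, with bounds depending only on $K$. Moreover $\mathcal G_\eta f\in\Hs$ and
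\[
\|\mathcal G_\eta f\|_s\le C_K\|f\|_\sigma,\qquad \|\mathcal G_\eta f-\mathcal G_{\tilde\eta}f\|_s\le C_K\|\eta-\tilde\eta\|_\Z\|f\|_\sigma .
\]
\end{lem}
\begin{proof}
The first assertion holds for $r\le1$ because $\zeta$ is bi-Lipschitz. It passes from $r-1$ to $r$, since $(\nabla g)\circ\zeta=\A\nabla(g\circ\zeta)$ and both $\A$ and $\A^{-1}$ are multipliers of $H^{r-1}$. The Neumann estimate in Lemma \ref{ell} now gives the bound on $\mathcal G_\eta$.

Let $\tilde G=\mathcal G_{\tilde\eta}f$ and $Y=\mathcal G_\eta f-\tilde G\in\Hs$. Then
\begin{gather*}
\dv_\A Y=\dv_{\tilde\A-\A}\tilde G+\int f(J_{\tilde\eta}-J_\eta)\dd y,\qquad \curl_\A Y=\curl_{\tilde\A-\A}\tilde G,\\
\int Y_\hh J_\eta\dd y=\int\tilde G_\hh(J_{\tilde\eta}-J_\eta)\dd y .
\end{gather*}
By Lemma \ref{prod}, the right-hand sides are bounded in $H^\sigma$ by $C_K\|\eta-\tilde\eta\|_\Z\|f\|_\sigma$. It remains to apply the Hodge estimate in Lemma \ref{ell} to $Y\circ\zeta^{-1}$.
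\end{proof}

For vector fields $f,g$, put
\[
N(\eta;f,g)=-\mathcal G_\eta\tr(\nabla_\A f\,\nabla_\A g).
\]
This expression is symmetric in $f,g$ and linear in $\nabla f\otimes\nabla g$. For $\eta,\tilde\eta\in\OO_K$ the two lemmas give
\begin{equation}\label{N}
\begin{aligned}
\|N(\eta;f,g)\|_s&\le C_K\|\nabla f\otimes\nabla g\|_\sigma,\\
\|N(\eta;f,g)-N(\tilde\eta;f,g)\|_s&\le C_K\|\eta-\tilde\eta\|_\Z\|\nabla f\otimes\nabla g\|_\sigma .
\end{aligned}
\end{equation}
Also $S_hN(\eta;f,g)=N(S_h\eta;S_hf,S_hg)$.

\subsection{A semilinear formulation}

Let $\Box=\partial_t^2+a\partial_t-\beta^2\partial_1^2$. Given data in $\Z\times\Hs$ and $G\in L^1_{\rm loc}([0,\infty);\Hs)$, consider the linear problem
\begin{equation}\label{lin}
\Box\eta=-G,\qquad(\eta,\eta_t)|_{t=0}=(\eta^0,u^0).
\end{equation}
Fourier series in $y_1$ give a unique solution, and $(\eta,u)=(\eta,\eta_t)$ is continuous with values in $\Z\times\Hs$. The Els\"asser variables $w^\pm=u\pm\beta\partial_1\eta$ satisfy
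\begin{equation}\label{els}
(\partial_t\mp\beta\partial_1)w^\pm=-\tfrac a2(w^++w^-)-G .
\end{equation}
Moreover,
\begin{equation}\label{linest}
e^{\kappa t}\|(u,\beta\partial_1\eta)(t)\|_s\le C\Big(E_0+\int_0^te^{\kappa r}\|G(r)\|_s\dd r\Big).
\end{equation}
To see this, note that the zero mode of $\partial_1\eta$ vanishes and that of $u$ is damped at the rate $a$. On the mode $k\ne0$, the generator for $(u,\beta\partial_1\eta)$ is $\mathsf B=\left(\begin{smallmatrix}-a&i\omega\\ i\omega&0\end{smallmatrix}\right)$ with $\omega=2\pi k\beta$. With $\mu^2=a^2/4-\omega^2$,
\[
e^{t\mathsf B}=e^{-at/2}\big(\cosh(\mu t)+\mu^{-1}\sinh(\mu t)(\mathsf B+a/2)\big).
\]
Its norm is at most $Ce^{-at/2}$ if $|\omega|\ge a$, and at most $C(1+t)e^{(|\mathrm{Re}\,\mu|-a/2)t}$ otherwise. Both bounds are at most $Ce^{-\kappa t}$, and Duhamel's formula gives \eqref{linest}.

\begin{lem}\label{equiv}
Let the data be admissible, let $G\in L^1(0,T;\Hs)$, and suppose that the solution of \eqref{lin} stays in some $\OO_K$. Then it solves \eqref{lag}, with $\nabla_\A q=G$, if and only if
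\begin{equation}\label{fix}
G=N(\eta;w^+,w^-).
\end{equation}
Every solution of \eqref{lag} arises in this way, and solutions of \eqref{lag} are unique.
\end{lem}
\begin{proof}
The right-hand side of \eqref{fix} lies in $L^1(0,T;\Hs)$, by \eqref{null}, \eqref{N} and \eqref{els}. Put $F=\nabla\zeta$ and $\ell=\log\det F$. The matrices $F^{\pm1}$ are bounded. Also $F_t,\partial_1F\in C([0,T];H^1)$ and $F_{tt},\partial_1^2F\in L^1(0,T;L^2)$. So the chain rule applies. It gives $\ell_t=\dv_\A u$ and
\begin{align*}
\Box\ell&=\tr(F^{-1}\Box F)-\tr\big((F^{-1}F_t)^2\big)+\beta^2\tr\big((F^{-1}\partial_1F)^2\big)\\
&=-\dv_\A G-\tr(\nabla_\A w^+\nabla_\A w^-).
\end{align*}
Assume \eqref{fix}. Then $G=\nabla_\A q$ for some $q$, and $\Box\ell$ depends only on $t$. Since $\ell=\ell_t=0$ initially, $\ell$ depends only on $t$. But $\int e^\ell\dd y=1$, because $\zeta$ is a diffeomorphism. Hence $\ell=0$, and \eqref{lag} holds.

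Conversely, let $(\eta,u,q)$ solve \eqref{lag}, and put $G=\nabla_\A q$. The trace of the momentum equation gives $G_3|_{\partial\Omega}=0$. The identity for $\Box\ell$, with $\ell=0$, then gives \eqref{fix}.

Finally, consider two solutions which agree at the left endpoint of an interval $I$ with $|I|\le1$. By \eqref{els} and \eqref{linest},
\[
\|w^\pm-\tilde w^\pm\|_{\pm,I}+\sup_I\|\eta-\tilde\eta\|_\Z\le C\|G-\tilde G\|_{L^1(I;H^s)} .
\]
By \eqref{null} and \eqref{N}, the last norm is at most $C'|I|^{1/2}$ times itself, where $C'$ depends on the norms of the two solutions. So $G=\tilde G$ on $I$ if $I$ is short, and uniqueness follows.
\end{proof}

We denote by $\mathcal TG$ the right-hand side of \eqref{fix}, evaluated on the solution of \eqref{lin}.

\subsection{Small data}

\begin{pro}\label{small}
The conclusion of Theorem \ref{thm1} holds if $\|\eta^0\|_s\le R$ and $E_0\le\delta=\delta(R)$. If in addition $\partial_1(u^0,\partial_1\eta^0)\in H^s$, then
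\[
\|\partial_1(u,\beta\partial_1\eta)(t)\|_s\le Ce^{-\kappa t}\|\partial_1(\eta^0,u^0,\beta\partial_1\eta^0)\|_s .
\]
\end{pro}
\begin{proof}
Let $\|G\|_*=\int_0^\infty e^{\kappa t}\|G\|_s\dd t\le\delta$. By \eqref{els}, \eqref{linest} and $\eta_t=u$, for all integers $n\ge0$,
\[
e^{\kappa n}\|w^\pm\|_{\pm,[n,n+1]}+\sup_{t\ge0}\|\eta(t)-\eta^0\|_\Z\le C(E_0+\|G\|_*).
\]
Since $J_{\eta^0}=1$, it follows that $\eta(t)\in\OO_{R+1}$ if $\delta$ is small. Apply \eqref{null} and \eqref{N} on each interval $[n,n+1]$. This gives
\[
\|\mathcal TG\|_*\le C\sum_{n\ge0}e^{\kappa n}e^{-2\kappa n}(E_0+\|G\|_*)^2\le C(E_0+\|G\|_*)^2 .
\]
Let $\tilde{\mathcal T}$ correspond to a second set of such data, and let $d$ be the $H^s$ distance between the two triples $(\eta^0,u^0,\beta\partial_1\eta^0)$. The same estimates, applied to differences, give
\begin{equation}\label{lip}
\|\mathcal TG-\tilde{\mathcal T}\tilde G\|_*\le C\delta(\|G-\tilde G\|_*+d).
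\end{equation}
For small $\delta$, the map $\mathcal T$ is therefore a contraction of the ball $\|G\|_*\le\delta$, and its fixed point satisfies $\|G\|_*\le E_0$. Lemma \ref{equiv} provides the unique global solution.

Set $\eta^\infty=\eta^0+\int_0^\infty u\dd t$. Then \eqref{linest} and Lemma \ref{press} give \eqref{decay} and $\partial_1\eta^\infty=0$. By \eqref{lip} and \eqref{linest}, the values of $(u,\beta\partial_1\eta)$ for two solutions differ by at most $Cde^{-\kappa t}$ in $H^s$. To obtain the last assertion, compare a solution with its translate by $S_h$, divide by $h$ and let $h\to0$.
\end{proof}

\subsection{Strong fields}

Let $\tau=1/\beta\le1$. We follow the triple $\mathbf y=(\overline\eta,w^+,w^-)$ in the space
\[
\{(\xi,W^+,W^-)\in(\Hs)^3:\ \partial_1\xi=0,\ \overline{W^+}=\overline{W^-}\},
\]
normed by the sum of the three $H^s$ norms. Writing $V=\overline{W^\pm}$, we define
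\[
\mathcal F(\xi,W^+,W^-)=(V,\mathcal F^+,\mathcal F^-),\qquad \mathcal F^\pm=-\tfrac a2(W^\pm+V)-N(\xi;W^\pm,V).
\]
Since $\partial_1V=0$, Lemma \ref{prod}(1) gives
\begin{equation}\label{WV}
\|\nabla W\otimes\nabla V\|_\sigma\le C\|W\|_s\|V\|_s .
\end{equation}
Hence $\mathcal F$ is bounded and Lipschitz on each set $\{\xi\in\OO_K,\ \|W^\pm\|_s\le K\}$.

\begin{lem}\label{step}
Let the data be admissible, with $\|\eta^0\|_s\le K$ and $\|w^\pm(0)\|_s\le K$. If $\beta$ is large in terms of $K$, then the solution exists on $[0,\tau]$ and satisfies $\|(\eta,w^+,w^-)\|_s\le C_K$ there. Moreover $\overline{\eta^0}\in\OO_{K+1}$ and
\[
\|\mathbf y(\tau)-\mathbf y(0)-\tau\mathcal F(\mathbf y(0))\|_s\le C_K\tau^2 .
\]
\end{lem}
\begin{proof}
Let $I=[0,\tau]$ and $\xi^0=\overline{\eta^0}$, and suppose $\|G\|_{L^1(I;H^s)}\le1$. The solution of \eqref{lin} satisfies $\|w^\pm\|_{\pm,I}\le C_K$. Since $\eta_t=(w^++w^-)/2$ and $\partial_1\eta=\tau(w^+-w^-)/2$, Poincar\'e's inequality in $y_1$ gives
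\begin{equation}\label{close}
\sup_I\|\eta(t)-\eta^0\|_\Z+\|\xi^0-\eta^0\|_\Z\le C_K\tau .
\end{equation}
So $\eta(t),\xi^0\in\OO_{K+1}$ for large $\beta$. By \eqref{null} and \eqref{N}, both the size and the Lipschitz constant of $\mathcal T$ on this ball are at most $C_K\tau$. Thus $\mathcal T$ has a fixed point, whose norm is at most $C_K\tau$.

Write $w_0^\pm=w^\pm(0)$. By \eqref{els}, $\|w^\pm-S_{\pm\beta t}w_0^\pm\|_{\pm,I}\le C_K\tau$. Since $S_{\beta\tau}$ is the identity,
\[
w^+(\tau)-w_0^+=-\int_0^\tau S_{-\beta t}\Big(\tfrac a2(w^++w^-)+N(\eta;w^+,w^-)\Big)\dd t .
\]
Replace $w^\pm$ by $S_{\pm\beta t}w_0^\pm$ and $\eta$ by $\xi^0$ in the integrand. By \eqref{null}, \eqref{N} and \eqref{close}, the error is at most $C_K\tau^2$ in $H^s$. As $S_h\xi^0=\xi^0$, the right-hand side becomes
\[
-\int_0^\tau\Big(\tfrac a2(w_0^++S_{-2\beta t}w_0^-)+N(\xi^0;w_0^+,S_{-2\beta t}w_0^-)\Big)\dd t=\tau\mathcal F^+(\mathbf y(0)).
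\]
The argument for $w^-$ is symmetric. Finally, $\overline\eta_t=\overline{w^+}$ differs from $\overline{w_0^+}$ by at most $C_K\tau$.
\end{proof}

\begin{lem}\label{avg}
Let the data be admissible, with $\|\eta^0\|_s\le R$ and $E_0\le R$. There is $R_1=R_1(R)$ such that, if $\beta$ is large in terms of $R$, the equation $\mathbf z'=\mathcal F(\mathbf z)$ has a global solution $\mathbf z=(\xi,W^+,W^-)$ with
\[
\|\mathbf z(0)-\mathbf y(0)\|_s\le R_1\tau,\qquad \xi(t)\in\OO_{R_1},\qquad \|W^\pm(t)\|_s\le R_1e^{-at/2}.
\]
\end{lem}
\begin{proof}
Let $\xi^0=\overline{\eta^0}$ and $g=\dv_{\A(\xi^0)}\overline{u^0}$. Then $g$ is the $y_1$-mean of $\dv_{\A(\xi^0)-\A^0}u^0$, so $\|g\|_\sigma\le C\tau$ by \eqref{close}. Also $\int gJ_{\xi^0}\dd y=0$ by the divergence theorem. Therefore $V^0=\overline{u^0}-\mathcal G_{\xi^0}g$ satisfies
\[
\dv_{\A(\xi^0)}V^0=0,\qquad \|V^0-\overline{u^0}\|_s\le C\tau .
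\]
The field $V^0\circ(\id+\xi^0)^{-1}$ is independent of $x_1$, divergence-free, tangent to $\partial\Omega$ and bounded in $H^s$. Let $\mathsf v(r)$ be the Euler solution with this initial value given by Lemma \ref{euler}, and let $\Phi(r)$ be its flow. With $r(t)=(1-e^{-at})/a\in[0,1/a)$, define
\[
\id+\xi(t)=\Phi(r(t))\circ(\id+\xi^0),\qquad V=\xi_t=e^{-at}\,\mathsf v(r(t))\circ(\id+\xi).
\]
Then $J_\xi=J_{\xi^0}$. By Lemmas \ref{press} and \ref{euler}, $\xi(t)\in\OO_C$ and $\|V(t)\|_s\le Ce^{-at}$. The Euler equations and the Neumann problem for their pressure give $V_t=-aV-N(\xi;V,V)$.

Next let $\Psi^\pm$ solve the linear equation
\[
\Psi^\pm_t=-\tfrac a2\Psi^\pm-N(\xi;\Psi^\pm,V),\qquad \Psi^\pm(0)=w^\pm(0)-\overline{u^0}.
\]
By \eqref{N} and \eqref{WV}, the operator $N(\xi;\cdot,V)$ has norm at most $Ce^{-at}$ on $\Hs$. It commutes with $S_h$. Hence $\|\Psi^\pm(t)\|_s\le Ce^{-at/2}$ and $\overline{\Psi^\pm}=0$. The functions $W^\pm=V+\Psi^\pm$ have the required properties.
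\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{small}, we may assume that $\delta(R)<E_0\le R$ and that $\beta$ is large. Let $\delta'=\min\{1,\delta(R_1+2)\}$. Choose $T$ with $R_1e^{-aT/2}\le\delta'/4$. Both numbers are independent of $\beta$.

Put $d_n=\|\mathbf y(n\tau)-\mathbf z(n\tau)\|_s$. Suppose that the solution exists up to time $n\tau$ and that $d_n\le1$. Then $\|w^\pm(n\tau)\|_s\le R_1+1$ and, for large $\beta$,
\[
\|\eta(n\tau)\|_s\le R_1+1+C\tau\le R_1+2 .
\]
The state at time $n\tau$ is admissible. So Lemma \ref{step}, with $K=R_1+2$, continues the solution to time $(n+1)\tau$. Since $\mathcal F$ is bounded and Lipschitz, $\mathbf z$ satisfies the same expansion as $\mathbf y$, and
\[
d_{n+1}\le(1+C\tau)d_n+C\tau^2,\qquad d_0\le R_1\tau .
\]
By induction, $d_n\le Ce^{C(T+1)}\tau\le\delta'/2$ whenever $n\tau\le T+1$, provided that $\beta\ge\beta_0$.

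Take $t_1=n\tau\in[T,T+1]$. Then $\|\eta(t_1)\|_s\le R_1+2$ and
\[
\|(u,\beta\partial_1\eta)(t_1)\|_s\le\|w^+(t_1)\|_s+\|w^-(t_1)\|_s\le\delta' .
\]
Proposition \ref{small} continues the solution from $t_1$ to all later times, with decay at the rate $\kappa$. On $[0,t_1]$ the solution is bounded by Lemma \ref{step}. Since $E_0>\delta(R)$, these bounds and Lemma \ref{press} imply \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s3}

We use a shear construction of the kind that Beekie--Friedlander--Vicol \cite{BFV} employed for Moffatt's magnetic relaxation equations.

Let $\epsilon_1>0$. Choose $n\in\mathbb Z^2\times\{0\}$, $n\ne0$, such that $\hat n=n/|n|$ satisfies $|\bar M\cdot\hat n|\le\epsilon_1$. Put
\[
e=e_3\times\hat n,\qquad \theta=2\pi n\cdot x,\qquad \omega(x_3)=2\pi|n|\epsilon_1(x_3-\tfrac12).
\]
Let $g(t,x_3)$ and $h(t,x_3)$ solve
\[
g_t=\omega h,\qquad h_t+ah=-\omega g,\qquad (g,h)|_{t=0}=(1,0).
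\]
For $\epsilon_2>0$ define
\[
v=\epsilon_2h\sin\theta\,e,\qquad M=\epsilon_1(x_3-\tfrac12)\hat n+(\bar M\cdot e+\epsilon_2g\cos\theta)e .
\]
Both fields are divergence-free and horizontal. On functions of $(\theta,x_3)$ we have $v\cdot\nabla=0$ and $M\cdot\nabla=\omega\partial_\theta$. Hence $(v,M)$ solves \eqref{mhd} with constant $p$. Choosing first $\epsilon_1$ and then $\epsilon_2$ small, we obtain $\|M^0-\bar M\|_{C^k}\le\varepsilon$.

With $\lambda_\pm=-a/2\pm\sqrt{a^2/4-\omega^2}$, we have
\[
g=\frac{\lambda_+e^{\lambda_-t}-\lambda_-e^{\lambda_+t}}{\lambda_+-\lambda_-}\qquad\text{for }|\omega|<a/2 .
\]
In particular $g(t,1/2)=1$. Define $z(t)=1/2+c_1t^{-1/2}$ by $\omega(z(t))=\sqrt{a/t}$. At this height $\lambda_+=-1/t+O(t^{-2})$ and $\lambda_-\to-a$, so $g(t,z(t))\to\exp(-1)$. Thus, for large $t$,
\[
\int_{1/2}^{z(t)}|\partial_3g|\dd x_3\ge\frac12 .
\]
Since $|\hat n\cdot\curl M|=\epsilon_2|\partial_3g\cos\theta|$, H\"older's inequality gives both lower bounds. \qed

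\section{Proof of Theorem \ref{thm3}}\label{s4}

From now on $\bar M_3\ne0$. For pairs of vector fields $U=(v,b)$ and $W=(w,h)$, set
\[
LU=(\bar M\cdot\nabla b-av,\ \bar M\cdot\nabla v),\qquad Q(W,U)=(h\cdot\nabla b-w\cdot\nabla v,\ h\cdot\nabla v-w\cdot\nabla b).
\]
We let $\mathbb P$ act on each field of a pair. If $v,b$ are divergence-free and $v|_{\partial\Omega}=0$, then $M\cdot\nabla v-v\cdot\nabla b\in\mathcal H$, because $\partial_3v_3=-\dv_\hh v_\hh=0$ on $\partial\Omega$. So for divergence-free data the line-tied problem is equivalent to
\begin{equation}\label{proj}
U_t=\mathbb P\big(LU+Q(U,U)+(f,0)\big),\qquad v|_{\partial\Omega}=0,\qquad U|_{t=0}=U^0 .
\end{equation}
Note that $b_3$ need not vanish on $\partial\Omega$.

\subsection{Preliminary estimates}

\begin{lem}\label{normal}
Let $g,\nabla_\hh g\in L^2$, $\dv g=0$ and $\curl(\bar M\cdot\nabla g)\in H^{-1}$. Then $\partial_3g\in L^2$ and
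\[
\|\partial_3g\|_0\le C\big(\|\curl(\bar M\cdot\nabla g)\|_{-1}+\|\nabla_\hh g\|_0+\|g\|_0\big).
\]
\end{lem}
\begin{proof}
Put $g'=\partial_3g$. Since $\bar M_3\neq0$, the right-hand side controls $g'$, $\nabla_\hh g'$ and $\curl g'$ in $H^{-1}$. Since $\dv g'=0$, each component of $\partial_3g'$ is a linear combination of components of $\nabla_\hh g'$ and $\curl g'$. Now apply Lemma \ref{necas}.
\end{proof}

Let $\mathcal C_k=\sum_{|\gamma|\le k}\|\partial^\gamma Q(W,U)-Q(W,\partial^\gamma U)\|_0$. Its terms are products $\partial^\mu W\,\partial^\nu U$ with $|\mu|,|\nu|\ge1$ and $|\mu|+|\nu|\le k+1$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give $\mathcal C_0=0$ and
\begin{equation}\label{comm}
\mathcal C_k\le\begin{cases}C|W|_3|U|_k&\text{for }k\le3,\\ C_k\big(|W|_k|U|_{k-1}+|W|_{k-1}|U|_k\big)&\text{for }k\ge4.\end{cases}
\end{equation}
Let $\Pi_n$ be the projection onto the horizontal Fourier modes of length at most $2^n$. The next lemma will be used both for solutions of \eqref{proj} and for their approximations.

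\begin{lem}\label{energy}
There is $\delta_0\in(0,|\bar M_3|/4]$ with the following property. Let $\Pi$ be the identity or one of the $\Pi_n$. Let $U=\Pi U$ and $W$ be smooth pairs of divergence-free fields, with $v=w=0$ on $\partial\Omega$ and $\|W\|_{L^\infty}\le\delta_0$. Suppose that
\[
U_t+(\nabla p,\nabla\pi)=LU+\Pi Q(W,U)+F,
\]
where either $\pi=0$ or $b_3|_{\partial\Omega}=0$. Then for $k\geq1$, with constants independent of $\Pi$,
\begin{gather}
\frac12\ddt\langle U\rangle_k^2+a\langle v\rangle_k^2\le C_k(\mathcal C_k+|F|_k)\langle U\rangle_k,\label{tan}\\
|U|_k\le C_k\big(\langle U\rangle_k+\mathcal C_{k-1}+|F|_{k-1}\big).\label{nor}
\end{gather}
\end{lem}
\begin{proof}
For tangential $\gamma$, apply $\partial^\gamma$ to the equation and test with $\partial^\gamma U$. The boundary conditions are preserved by $\partial^\gamma$. Hence the gradients, the terms containing $\bar M$ and the term $Q(W,\partial^\gamma U)$ contribute nothing. This gives \eqref{tan}.

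For arbitrary $\gamma$ with $|\gamma|\le k-1$, apply $\curl\partial^\gamma$ to the equation. Then use Lemma \ref{normal} for $\partial^\gamma v$ and $\partial^\gamma b$. We obtain
\[
\|\partial_3\partial^\gamma U\|_0\le C\Big(\|(\partial_t,\nabla_\hh)\partial^\gamma U\|_0+\|\partial^\gamma U\|_0+\delta_0\|\partial_3\partial^\gamma U\|_0+\mathcal C_{k-1}+|F|_{k-1}\Big),
\]
where $C$ is independent of $\gamma$ and $k$. If $C\delta_0\le1/2$, the third term is absorbed. Induction on $\gamma_3$ gives \eqref{nor}.
\end{proof}

We also need a Poincar\'e inequality along the field. If $\dv M=0$ and $\psi|_{\partial\Omega}=0$, then $\int M_3|\psi|^2\dd x=-2\int x_3\psi\cdot(M\cdot\nabla\psi)\dd x$. Consequently,
\begin{equation}\label{poin}
\|\psi\|_0\le C\|M\cdot\nabla\psi\|_0\qquad\text{if }\|b\|_{L^\infty}\le\delta_0 .
\end{equation}

\subsection{Stability estimates}

\begin{pro}\label{apriori}
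If $\varepsilon$ is sufficiently small, every smooth solution of \eqref{proj} on $[0,T]$ satisfies $|U(t)|_3\le C\varepsilon$. The smallness threshold and $C$ are independent of $T$.
\end{pro}
\begin{proof}
Let $X$ be the flow of $v$ with $X(0)=\id$. It preserves volume, fixes $\partial\Omega$ pointwise, and satisfies $M=X_*M^0$. Put
\[
\mathsf E=\nabla X\circ X^{-1},\qquad \Lambda=|U|_3+\|\mathsf E-I\|_2,\qquad \Theta=\varepsilon+\Lambda^2,\qquad D_t=\partial_t+v\cdot\nabla .
\]
Equation \eqref{proj} gives $\Lambda(0)\le C\varepsilon$. We work on an initial time interval on which $\Lambda$ is so small that $\Lambda\le1$ and $\|U\|_{L^\infty}\le\delta_0$. There $\nabla(X^{-1})$, which is the adjugate of $\mathsf E$, is bounded in $H^2$. So the chain rule gives
\begin{equation}\label{push}
\|X_*g\|_2\le C\|g\|_2 .
\end{equation}

(1) \emph{Test fields.} Let $\phi_i=X_*e_i-e_i$ for $i=1,2,3$. These are the columns of $\mathsf E-I$, and they are divergence-free. Moreover $\phi_1$ and $\phi_2$ vanish on $\partial\Omega$. The field $X_*e_i$ solves the induction equation, and $X_*$ preserves Lie brackets. Hence, with $\rho_i=X_*\partial_ib^0$,
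\begin{equation}\label{phi}
D_t\phi_i=\partial_iv+\phi_i\cdot\nabla v,\qquad M\cdot\nabla\phi_i=\partial_ib+\phi_i\cdot\nabla b-\rho_i .
\end{equation}
By \eqref{push}, $\|\rho_i\|_2\le C\varepsilon$. The identities \eqref{phi} also hold for $i=0$ if we set $\phi_0=v$ and $\rho_0=0$.

Let $\gamma$ be tangential with $1\le|\gamma|\le3$. Write $\partial^\gamma=\partial^\mu\partial_i$, taking $i=0$ whenever $\gamma_0\ge1$. Put $\psi_\gamma=\partial^\mu\phi_i$. This field is divergence-free and vanishes on $\partial\Omega$.

Apply $\partial^\mu$ to \eqref{phi}. Since $|\mu|\le2$, the terms $\partial^\mu(\phi_i\cdot\nabla U)$, $[\partial^\mu,v\cdot\nabla]\phi_i$ and $[\partial^\mu,b\cdot\nabla]\phi_i$ are bounded in $L^2$ by $C\Lambda^2$. Using also \eqref{poin}, we get, for every such choice of $\mu$ and $i$,
\begin{equation}\label{psi}
\begin{gathered}
\|D_t\psi_\gamma-\partial^\gamma v\|_0+\|M\cdot\nabla\psi_\gamma-\partial^\gamma b\|_0\le C\Theta,\\
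\|\psi_\gamma\|_0\le C(\|\partial^\gamma b\|_0+\Theta).
\end{gathered}
\end{equation}

(2) \emph{Reduction to tangential derivatives.} By \eqref{comm} and \eqref{nor}, $|U|_3\le C(\langle U\rangle_3+\Theta)$. Let $i=1,2$. By \eqref{psi}, the horizontal derivatives of $\phi_i$ of order at most two are bounded in $L^2$ by $C(|U|_3+\Theta)$. The second identity in \eqref{phi} gives the same bound for $\|\bar M\cdot\nabla\phi_i\|_1$. As $\bar M_3\ne0$, it follows that $\|\phi_i\|_2\le C(|U|_3+\Theta)$. The relation $M=X_*M^0$ reads
\[
\bar M_3\phi_3=b-\bar M_1\phi_1-\bar M_2\phi_2-X_*b^0,
\]
so $\phi_3$ obeys the same bound. Therefore
\begin{equation}\label{Lam}
\Lambda\le C(\langle U\rangle_3+\Theta).
\end{equation}

(3) \emph{Damping of $b$.} By \eqref{comm},
\[
D_t\partial^\gamma v+a\partial^\gamma v+\nabla\partial^\gamma p=M\cdot\nabla\partial^\gamma b+R_\gamma,\qquad\|R_\gamma\|_0\le C\Theta .
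\]
Test this equation with $\psi_\gamma$. The pressure drops out, and
\[
\ddt(\partial^\gamma v,\psi_\gamma)_0=-(\partial^\gamma b,M\cdot\nabla\psi_\gamma)_0+(\partial^\gamma v,D_t\psi_\gamma-a\psi_\gamma)_0+(R_\gamma,\psi_\gamma)_0 .
\]
By \eqref{psi} and Young's inequality,
\begin{equation}\label{cross}
\ddt(\partial^\gamma v,\psi_\gamma)_0+\frac12\|\partial^\gamma b\|_0^2\le C\|\partial^\gamma v\|_0^2+C\Theta^2 .
\end{equation}
For the undifferentiated field we use the basic energy identity. Since $f=0$ for $t\ge1$, it gives $\|U\|_0\le C\varepsilon$.

(4) \emph{Conclusion.} For a small fixed $\theta>0$, let $\mathcal L=\langle U\rangle_3^2+\theta\sum_\gamma(\partial^\gamma v,\psi_\gamma)_0$. From \eqref{tan}, \eqref{psi}, \eqref{cross} and the bound on $\|U\|_0$ we obtain
\[
\big|\mathcal L-\langle U\rangle_3^2\big|\le\tfrac12\langle U\rangle_3^2+C\Theta^2,\qquad \mathcal L'+c\mathcal L\le C\Theta^2 .
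\]
Thus $\langle U(t)\rangle_3\le C\sup_{[0,t]}\Theta$. By \eqref{Lam},
\[
\sup_{[0,t]}\Lambda\le C\varepsilon+C\sup_{[0,t]}\Lambda^2 .
\]
A continuity argument now gives $\Lambda\le C\varepsilon$ on $[0,T]$.
\end{proof}

\subsection{Global existence and relaxation}

The following local result is proved in Section \ref{s5}.

\begin{pro}\label{local}
Let $\delta_0$ be sufficiently small, depending only on $a$ and $\bar M$. Let $f$ be smooth, and let $U^0$ be smooth and compatible with $\|U^0\|_{L^\infty}\le\delta_0/2$. Then \eqref{proj} has a unique smooth solution on a maximal interval $[0,T^*)$. If $|U|_3$ is bounded and $\|U\|_{L^\infty}\le\delta_0/2$ on this interval, then $T^*=\infty$.
\end{pro}

Propositions \ref{apriori} and \ref{local} give the global solution and the first estimate in \eqref{decay3}. For $t\ge1$ we have
\[
U_{tt}+(\nabla p_t,0)=LU_t+Q(U,U_t)+Q(U_t,U),\qquad \|Q(U_t,U)\|_0\le C\varepsilon\|U_t\|_0 .
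\]
Since $M\cdot\nabla v=b_t+v\cdot\nabla b$, inequality \eqref{poin} gives $\|v\|_0\le C\|b_t\|_0$ for small $\varepsilon$. Testing the equation with $U_t$ and with $(v,0)$, we therefore find
\[
\frac12\ddt\|U_t\|_0^2+a\|v_t\|_0^2\le C\varepsilon\|U_t\|_0^2,\qquad
\ddt(v_t,v)_0+\frac12\|b_t\|_0^2\le C\|v_t\|_0^2 .
\]
Fix a small $\theta>0$. The functional $\|U_t\|_0^2+\theta(v_t,v)_0$ is equivalent to $\|U_t\|_0^2$, and it decays exponentially if $\varepsilon$ is small. Hence, for some $\kappa>0$,
\[
\|v(t)\|_0+\|U_t(t)\|_0\le C\varepsilon e^{-3\kappa t}.
\]
So $M(t)$ converges in $L^2$ at this rate to some $M^\infty$, and $\|M^\infty-\bar M\|_3\le C\varepsilon$. Interpolation gives the second estimate in \eqref{decay3}. Letting $t\to\infty$ in \eqref{proj}, we get $\mathbb P(M^\infty\cdot\nabla M^\infty)=0$.

Finally, \eqref{decay3} with $r=11/4$ shows that $v\in L^1(0,\infty;C^1(\overline\Omega))$. Thus $X(t)$ converges in $C^1$, and the inverses are uniformly Lipschitz. The limit $X^\infty$ is a volume-preserving diffeomorphism which fixes $\partial\Omega$ pointwise. Passing to the limit in $M\circ X=\nabla X\,M^0$ gives $M^\infty=X_*^\infty M^0$. This proves Theorem \ref{thm3}. \qed

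\section{Local well-posedness}\label{s5}

We prove Proposition \ref{local}. Uniqueness follows from the $L^2$ estimate for the difference of two solutions. From Step (3) on, constants may depend on the data, but not on $n$.

(1) \emph{Reduction to zero data.} Let $U^{(j)}$ be the initial value of $\partial_t^jU$ computed from \eqref{proj}. For $j\ge1$ it belongs to $\mathcal H\times\mathcal H$. By compatibility, its velocity part vanishes on $\partial\Omega$. Borel's construction gives a smooth function
\[
U^{\rm a}=U^0+\sum_{j\ge1}\chi(\lambda_jt)\frac{t^j}{j!}U^{(j)},
\]
where $\chi$ is a cutoff equal to $1$ near $0$ and $\lambda_j\to\infty$ rapidly. The residual
\[
\mathcal R=\mathbb P\big(LU^{\rm a}+Q(U^{\rm a},U^{\rm a})+(f,0)\big)-U^{\rm a}_t
\]
takes values in $\mathcal H\times\mathcal H$ and vanishes to infinite order at $t=0$. We extend it by zero to $t<0$. Then $U=U^{\rm a}+V$ solves \eqref{proj} if
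\begin{equation}\label{V}
V_t=\mathbb P\big(LV+Q(U^{\rm a}+V,V)\big)+F(V),\qquad F(V)=\mathbb PQ(V,U^{\rm a})+\mathcal R,
\end{equation}
where $V=0$ for $t\le0$ and the velocity part of $V$ vanishes on $\partial\Omega$. Starting from $V^0=0$, we solve
\begin{equation}\label{iter}
V^{n+1}_t=\Pi_n\mathbb P\big(LV^{n+1}+Q(W^n,V^{n+1})\big)+\Pi_nF(V^n),\qquad W^n=U^{\rm a}+V^n,
\end{equation}
under the same side conditions.

(2) \emph{Solvability of \eqref{iter}.} Suppose that $W^n=(w,h)$ is smooth and $\|W^n\|_{L^\infty}\le\delta_0$. Put
\[
\mathcal H_n=\Pi_n\mathcal H,\qquad \mathcal X=\mathcal H_n\times\mathcal H_n,\qquad \mathcal D=(\mathcal H_n\cap H_0^1)\times(\mathcal H_n\cap H^1).
\]
The operator $\bar M\cdot\nabla$ with domain $\mathcal H_n\cap H_0^1$ is closed and densely defined in $\mathcal H_n$. Let $b$ be in the domain of its adjoint. Testing with $\Pi_n\curl\varphi$, $\varphi\in C_c^\infty(\Omega)$, shows that $\curl(\bar M\cdot\nabla b)\in H^{-1}$. Then $b\in H^1$ by Lemma \ref{normal}. So the adjoint is $-\mathbb P(\bar M\cdot\nabla)$ with domain $\mathcal H_n\cap H^1$. It follows that
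\[
A_0(v,b)=\mathbb P(\bar M\cdot\nabla b,\bar M\cdot\nabla v)
\]
is skew-adjoint in $\mathcal X$ with domain $\mathcal D$.

The operator $\Pi_n\mathbb PQ(W^n,\cdot)$ is skew-symmetric on $\mathcal D$. By Lemma \ref{normal},
\[
\|Q(W^n,V)\|_0\le C\delta_0(\|A_0V\|_0+2^n\|V\|_0),
\]
where $C$ depends only on $\bar M$. For small $\delta_0$, the Kato--Rellich theorem shows that the sum of the two operators is skew-adjoint with domain $\mathcal D$. Thus \eqref{iter} has the form $V'=A(t)V+g$ of Lemma \ref{kato}, and it has a solution in $C^1(\mathcal X)\cap C(\mathcal D)$.

This solution is smooth in $t$. Indeed, for large $\lambda$ the resolvent $R_\lambda=(\lambda-A)^{-1}:\mathcal X\to\mathcal D$ is smooth in $t$, and $V=R_\lambda(\lambda V-V'+g)$. Backward difference quotients show that $Y=V'$ is the mild solution of $Y'=AY+A'V+g'$, that is, of
\[
Y'=(A-A'R_\lambda)Y+A'R_\lambda(\lambda V+g)+g' .
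\]
This is an equation of the same type, since $A'R_\lambda$ is bounded on $\mathcal X$. By induction on $j$, for every equation of this type, a source $g\in C^j(\mathcal X)$ vanishing for $t\le0$ gives $V\in C^j(\mathcal X)$. The resolvent formula then yields $V\in C^\infty(\mathcal D)$.

The solution is also smooth in $x_3$. Let $\mathsf S$ exchange the two fields of a pair. The curl of \eqref{iter} expresses
\[
\big(\bar M_3\mathsf S+\Pi_n(h_3\mathsf S-w_3)\big)\partial_3\curl V
\]
through smooth functions and terms with at most one $x_3$-derivative of $V$. The operator in parentheses acts on finitely many horizontal modes. It is a smooth matrix function of $(t,x_3)$, and it is invertible because $\delta_0\le|\bar M_3|/4$. Together with $\dv V=0$, this expresses $\partial_3^2V$ through terms of the same kind. Smoothness follows by induction.

(3) \emph{Uniform bounds.} Choose $T\le1$ and $c_2\in(0,1]$ so that $|V^n|_3\le c_2$ implies $\|W^n\|_{L^\infty}\le\delta_0$ on $[-T,T]$. The function $F(V^n)$ contains no derivative of $V^n$ and vanishes for $t\le0$. Hence
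\[
|F(V^n)|_k\le C_k(1+|V^n|_k),\qquad |F(V^n)(t)|_{k-1}\le\int_0^t|F(V^n)|_k\dd r .
\]
Suppose that $|V^n|_3\le c_2$ on $[0,T]$. We use \eqref{nor} successively for $k=1,2,3$, together with \eqref{comm} and \eqref{tan}. This gives
\[
|V^{n+1}(t)|_3\le C\big(\langle V^{n+1}(t)\rangle_3+|F(V^n)(t)|_2\big)\le C\int_0^t(1+|V^{n+1}|_3)\dd r .
\]
After decreasing $T$, independently of $n$, we get $|V^{n+1}|_3\le c_2$. So all iterates are defined on $[0,T]$.

Let $k\ge4$, and suppose that $|V^n|_{k-1}$ is bounded uniformly in $n$. The same estimates give
\[
|V^{n+1}(t)|_k\le C_k+C_k\int_0^t\big(|V^{n+1}|_k+|V^n|_k\big)\dd r .
\]
Gronwall's lemma, applied to $\max_{j\le n+1}|V^j|_k$, gives a uniform bound at order $k$. Thus all derivatives of the iterates are bounded on $[0,T]$.

(4) \emph{Convergence and continuation.} By these bounds, removing $\Pi_n$ from \eqref{iter} produces an error of size $C2^{-n}$ in $L^2$. The energy estimate for differences gives
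\[
\|(V^{n+1}-V^n)(t)\|_0\le C2^{-n}+C\int_0^t\|V^n-V^{n-1}\|_0\dd r .
\]
So the differences are summable in the norm $\sup_{[0,T]}e^{-2Ct}\|\cdot\|_0$. By interpolation, the iterates converge with all their derivatives to a solution of \eqref{V}.

Finally, suppose that $T^*<\infty$ under the bounds assumed in the proposition. Apply \eqref{comm}--\eqref{nor} with $W=U$. By induction on $k$ and Gronwall's lemma, every $|U|_k$ is bounded on $[0,T^*)$. So $U$ extends smoothly to $t=T^*$, and $U(T^*)$ is compatible. The local solution starting there has the same time derivatives at $T^*$ as $U$. It therefore continues $U$ smoothly, which contradicts maximality. \qed

\appendix
\section{Analytic tools}\label{app}

\begin{lem}[Elliptic estimates, see {\cite[Chapter 5]{Ta}}]\label{ell}
The projection $\mathbb P$ is bounded on $H^r$ for $r\ge0$. Let $s\ge1$. If $f\in H^{s-1}$ has mean zero, then the solution of $\Delta p=f$, $\partial_3p|_{\partial\Omega}=0$ satisfies $\|\nabla p\|_s\le C\|f\|_{s-1}$. For $g\in\Hs$,
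\[
\|g\|_s\le C\Big(\|(\dv g,\curl g)\|_{s-1}+\Big|\int g_\hh\dd x\Big|\Big).
\]
\end{lem}
The usual form of the last estimate has $\|g\|_0$ on the right. In the flat slab, $\|\nabla g\|_0^2=\|\dv g\|_0^2+\|\curl g\|_0^2$ when $g_3|_{\partial\Omega}=0$. Poincar\'e's inequality then gives the form above.

\begin{lem}[Planar Euler flows]\label{euler}
Let $s>2$, and let $\mathsf v^0\in\Hs$ be divergence-free and independent of $x_1$. The Euler equations with the slip condition have a global solution $\mathsf v\in C([0,\infty);\Hs)$ which starts from $\mathsf v^0$ and is independent of $x_1$. If $\Phi$ is its flow, then $\|\mathsf v(r)\|_s+\|\Phi(r)-\id\|_s$ is bounded on $[0,r_0]$ in terms of $s$, $r_0$ and $\|\mathsf v^0\|_s$.
\end{lem}
Here $(\mathsf v_2,\mathsf v_3)$ is a two-dimensional Euler flow with H\"older continuous vorticity, and $\mathsf v_1$ is transported by it. The Lipschitz bound on the planar velocity is the theorem of Wolibner and Kato \cite{Ka}. The $H^s$ bounds then follow from the transport estimates in \cite[Chapter 3]{BCD}.

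\begin{lem}[Lions--Ne\v cas inequality, see {\cite[Chapter IV]{BF}}]\label{necas}
Let $H^{-1}$ be the dual of $H_0^1(\Omega)$. If $g,\nabla g\in H^{-1}$, then $g\in L^2$ and $\|g\|_0\le C(\|g\|_{-1}+\|\nabla g\|_{-1})$.
\end{lem}

\begin{lem}[Kato's theorem, see {\cite[Chapter 5]{Pz}}]\label{kato}
Let $\mathcal D$ be a Hilbert space densely embedded in a Hilbert space $\mathcal X$, and let $A=A_1+A_2$. Assume that each $A_1(t)$ is skew-adjoint with domain $\mathcal D$. Assume also that $A_1:\mathcal D\to\mathcal X$ and $A_2:\mathcal X\to\mathcal X$ are smooth families of bounded operators on $[0,T]$. Then $A$ generates an evolution system on $\mathcal X$. For $g\in C^1([0,T];\mathcal X)$, Duhamel's formula gives the unique solution in $C^1([0,T];\mathcal X)\cap C([0,T];\mathcal D)$ of $V'=AV+g$, $V(0)=0$.
\end{lem}

\end{document}
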